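\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fb}{\overline{\mathbb F}_{\ell}}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\epsilon}
\newcommand{\W}{\mathfrak W}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the Serre invariants of exceptional mod $\ell$ Galois representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Kiming and Verrill determined the levels, weights and characters of the modular mod $\ell$ representations
that cut out projectively a given field of type $A_4$, $S_4$ or $A_5$. We give a short proof of their theorem which stays in
characteristic $\ell$. The theory of dihedral and dyadic local lifts, which the original proof quotes, is replaced by one
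calculation with ramification groups, valid for all primes and all irreducible local types.
\end{abstract}
\maketitle

\section{Introduction.} Let $\ell$ be an odd prime, and let $\rho\colon G_{\Q}\to\GL_2(\Fb)$ come from an eigenform. One calls
$\rho$ exceptional if its projectivisation cuts out a field $K$ with Galois group $A_4$, $S_4$ or $A_5$. Infinitely many
representations share the same $K$, and one would like to read off their Serre invariants $(N,k,\nu)$ from the completions of $K$.
The main theorem of Kiming and Verrill \cite{kv} does this.

Their proof, the only one known to us, passes through characteristic zero. The projective representation is lifted to
$\PGL_2(\mathbb C)$, by the Fong--Swan theorem or by explicit matrices, and then to $\GL_2(\mathbb C)$ by Tate's theorem.
Conductors and determinants of local lifts are taken from Kiming \cite{kim}, who completed work of Weil \cite{wei}, Buhler
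\cite{buh} and Zink \cite{zin}. The drop of the conductor under reduction is computed case by case. Finally one eigenform is
produced from a form of weight $1$, and the remaining weights are reached through companion forms and $\theta$-cycles.
\smallskip

Our starting point is that each half of the theorem has a linear mod $\ell$ representation in its hypothesis. So nothing has to be
lifted, and it is enough to follow that representation under twisting. The one serious question is then local: what are the
conductor and the determinant of a twist of least conductor? We answer it from first principles. If the conductor exceeds an
evident lower bound, then the last ramification group acts by scalars and has integral index, and a count of the fixed points of
Frobenius shows that the conductor can be lowered. Hilbert's Theorem 90 then gives the determinant. The tame, wild dihedral,
tetrahedral and octahedral cases need not be distinguished.

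We use local class field theory, basic ramification theory, and the definition of Serre's weight. The existence of eigenforms
rests, as in \cite{kv}, on the optimization of level and weight (Theorem \ref{opt} below). Companion forms and $\theta$-cycles
enter the proof of that theorem, but we make no separate use of them. No result of \cite{kv}, \cite{kim}, \cite{wei}, \cite{buh}
or \cite{zin} is used in the proof.
\smallskip

Several of the ideas are old. Adjusting a lift one inertia group at a time goes back to Tate, cf. \cite[\S 6]{durham}, and is the
plan of \cite{kv} as well. Bosman \cite[\S 4.2]{bos} finds minimal levels directly in characteristic $\ell$, but only under tame
ramification. Writing a dyadic representation as an induced one over a tame extension is the method of \cite{wei}, \cite{buh};
see also \cite{hen}. Lemma \ref{max} is the Galois form of a formula of Tunnell \cite[Proposition 3.4]{tun}, cf. \cite{cor}, and
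its proof is standard. Statements like Lemma \ref{lower} are also known; for a recent one see \cite[Proposition 4.1.3]{gl4}. The
comparison of orders of inertial characters in section \ref{weight} is that of \cite{kv}. What we contribute is the uniform
argument of section \ref{local} and the resulting short route to the theorem.
\smallskip

Section \ref{results} gives the local recipes and the theorem, and section \ref{exam} illustrates them. The proof occupies
sections \ref{twist} and \ref{main}. In section \ref{rem} we match our recipes with those of \cite{kv}.
\medskip

\noindent {\bf Notation.} We fix a prime $\lambda\mid\ell$ of $\overline\Q$. Representations have finite image and coefficients
in $\Fb$. In particular characters take values in $\Fb^{\times}$; reduction mod $\lambda$ identifies them with complex characters
of order prime to $\ell$, and preserves conductors. The mod $\ell$ cyclotomic character is $\chi$. A \emph{lift} of a projective
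representation is a linear representation inducing it. Two lifts differ by a twist.

For a local field $E$ we write $\m_E$ for the maximal ideal, $U_E^i$ for the unit filtration, and $G_E^u$ for the ramification
groups in the upper numbering. We put $U_p^i=U_{\Q_p}^i$, $U_p=U_p^0$ and $I_p=G_{\Q_p}^0$. The exponent of a conductor is denoted
by $c(\cdot)$. Characters of $G_E$ are viewed on $E^{\times}$, with uniformizers corresponding to arithmetic Frobenius elements.

A character $\phi$ of $G_{\Q}$ thus has components $\phi_p$ on the groups $U_p$. These may be prescribed freely, provided that
almost all are trivial, and the Dirichlet character of $\phi$ is $x\mapsto\prod_p\phi_p(x)^{-1}$. Serre invariants are those of
\cite{duke}, with the weight as in \cite{edi}. Eigenforms are cuspidal mod $\lambda$ eigenforms.

\section{Statement of results.}\label{results} Let $K/\Q$ be a non-real Galois extension with group $A_4$, $S_4$ or $A_5$, and
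let $S$ be the product of the primes $p\neq\ell$ ramified in $K$. An embedding of $\Gal(K/\Q)$ in $\PGL_2(\Fb)$ defines a
projective representation $\Pi$ of $G_{\Q}$, with restrictions $\Pi_p$ to the groups $G_{\Q_p}$.

For a prime $p$, let $L$ be the completion of $K$ at a prime over $p$, with Galois group $D$ and ramification index $e$ over
$\Q_p$. Being solvable, $D$ is cyclic of order at most $5$, dihedral of order $4$, $6$, $8$ or $10$, or, if $p=2$, possibly $A_4$
or $S_4$. Since inertia contains the commutator subgroup, exactly one of the following holds.
\begin{itemize}
\item[(I)] $D$ is cyclic and $\ell\nmid e$.
\item[(II)] $D$ is cyclic of order $\ell$ or dihedral of order $2\ell$, and $\ell\mid e$.
\item[(III)] $D$ is dihedral of order prime to $\ell$, or is $A_4$ or $S_4$.
\end{itemize}
In cases (I) and (II) the group $D$ fixes a point of $\mathbb P^1(\Fb)$; in (II), take the unique fixed point of its normal
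subgroup of order $\ell$. So $\Pi_p$ has a lift
\begin{equation}\label{tri}
r_p\sim\begin{pmatrix}\alpha&\ast\\0&1\end{pmatrix}
\end{equation}
with image isomorphic to $D$. In case (III) every lift is irreducible, because a non-cyclic group of order prime to $\ell$ fixes
no point.

\subsection{The data at $p\neq\ell$.} We define a character $\e_p$ of $U_p$, and an integer $a_p(\phi)$ for each character $\phi$
of $U_p$. In the first two cases,
\begin{align*}
\text{(I)}\qquad & a_p(\phi)=c(\alpha\phi)+c(\phi), && \e_p=\alpha|_{U_p},\\
\text{(II)}\qquad & a_p(\phi)=\max\{1,2c(\phi)\}, && \e_p=1 .
\end{align*}

In case (III), put $F=\Q_p$ if $D$ is dihedral, and otherwise let $F$ be the cubic field fixed by a Sylow $2$-subgroup of $D$.
Then $F/\Q_p$ is tame of odd degree, and $\Gal(L/F)$ is dihedral of order prime to $\ell$. Choose a quadratic extension $M/F$ in
$L$ such that $L/M$ is cyclic and ramified, and let $\sigma$ generate $\Gal(M/F)$. Let $d$ be the ramification index of $M/\Q_p$,
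and let $t$ and $g$ be the last upper ramification breaks of $M/F$ and of $L/M$, with $t=0$ if $M/F$ is unramified. Put
\begin{equation}\label{cond}
m=2+\frac{2(g+2t)}{d},\qquad h=\lfloor m/2\rfloor,\qquad a_p(\phi)=\max\{m,2c(\phi)\}.
\end{equation}
Write $[y]_{E'/E}=1$ if $y$ is a norm from $E'$ to $E$, and $[y]_{E'/E}=-1$ if it is not. Call a character $\e$ of $U_p/U_p^h$
\emph{admissible} if, for each $x\in U_p$ with $x^2\in U_p^h$,
\begin{equation}\label{det}
\e(x)=[x]_{M/F}\,[z]_{L/M},\quad\text{where } z\in M^{\times},\quad z/\sigma z\equiv x \bmod \m_M^{g+t+1}.
\end{equation}
Proposition \ref{plocal} shows that such elements $z$ and characters $\e$ exist as soon as $\Pi_p$ has a lift, as it does under
either hypothesis of the theorem. We let $\e_p$ be any admissible character. There are at most two values of $x$ to test:
$x=-1$, for which $z=\sqrt a$ will do if $M=F(\sqrt a)$, and $x=1+2^{h-1}$ when $p=2$ and $h\ge3$.

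\subsection{The data at $\ell$.} Now let $L$, $D$, $e$ belong to $p=\ell$. If $\ell\nmid e$, put $q=\ell-1$ in case (I) and
$q=\ell+1$ in case (III), and set
$$
\W_{\ell}=\{\,1+jq/e \;:\; 0<j<e,\ \gcd(j,e)=1\,\}.
$$
If $\ell\mid e$ we are in case (II). We set $\W_{\ell}=\emptyset$ for $e=\ell$, and $\W_{\ell}=\{(\ell+1)/2\}$ for $e=2\ell$,
except that $\W_3=\{4\}$ when $\ell=3$, $e=6$ and $L$ is tr\`es ramifi\'e in the sense of \cite[\S 2.4]{duke}.

If $\ell\neq5$ and $5$ divides $|D|$, then $e$ is $1$ or $5$. In this case $\W_{\ell}^{+}$ denotes the part of $\W_{\ell}$ with
$j\in\{1,4\}$, and $\W_{\ell}^{-}$ the part with $j\in\{2,3\}$.

\begin{thm}[Kiming--Verrill]\label{t1} For a character $\phi$ of $G_{\Q}$ put
$$
N_{\phi}=\prod_{p\mid S}p^{a_p(\phi_p)},\qquad \nu_{\phi}(x)=\prod_{p\mid S}\e_p(x)^{-1}\phi_p(x)^{-2}\quad\text{for } (x,S)=1 .
$$

(a) Let $(N,k,\nu)$ be the Serre invariants of a lift of $\Pi$. If $2\le k\le\ell-1$ and each prime factor of $N$ divides $S$,
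then $k\in\W_{\ell}$, and $(N,\nu)=(N_{\phi},\nu_{\phi})$ for some $\phi$ unramified outside $S\cdot\infty$.
\smallskip

(b) Suppose that $\Pi$ has a modular lift, and let $\phi$ be any character of $G_{\Q}$. If $\ell=5$, or if the local degree of $K$
at $\ell$ is prime to $5$, then for every $k\in\W_{\ell}$ some eigenform of type $(N_{\phi},k,\nu_{\phi})$ has a representation
cutting out $K$ projectively. In the remaining case there is a sign $\mu$, independent of $\phi$, such that this holds for every
$k\in\W_{\ell}^{\mu}$.
\end{thm}

\noindent {\bf Remarks:} (1) A representation that cuts out $K$ projectively is a lift of $\Pi$ for some embedding of
$\Gal(K/\Q)$. With that embedding, Theorem \ref{t1} gives both parts of \cite[Theorem 1]{kv}; our $a_p$ is their $n_p-\delta_p$,
cf. section \ref{rem}.
\smallskip

\noindent (2) The embedding enters the recipes only through $\alpha$ in case (I). There $\alpha$ is faithful on the inertia group
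of $L$, and on $U_p$ it may be replaced by its inverse. So the embedding matters only if $e=5$, and then it matters in \cite{kv}
too. To have (b) for both embeddings of $A_5$ one must know that both are modular. This is asserted in
\cite[\S 2, Remark (3)]{kv}. Today the hypothesis of (b) is known for every embedding, by Tate's theorem \cite[\S 6]{durham} and
Serre's conjecture \cite{kw}, \cite{kis}. Our proof does not use this.

\section{Examples.}\label{exam}

\subsection{}\label{tame} Let $p\neq\ell$ be odd, tamely ramified and of type (III). Then $M/\Q_p$ is unramified and $t=g=0$, so
$m=2$. The element $z=\sqrt a$ may be taken to reduce to $\zeta^{(p+1)/2}$, where $\zeta$ generates $\mathbb F_{p^2}^{\times}$. A
unit of $M$ is a norm from $L$ exactly when its residue is an $e$-th power. Hence the admissible characters are the tame ones with
$\e_p(-1)=(-1)^{(p+1)/e}$.

\subsection{} Let $p=2$, and let $D$ be $A_4$ or $S_4$. The inertia group of $L/F$ is the normal four-group of $D$. This is a
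minimal normal subgroup, so it has a single break, and $g=t$. For $A_4$ we have $d=2$ and $t=1$. Thus $m=5$ and $\e_2(5)=1$.

For $S_4$ we have $F=\Q_2(\varpi)$ with $\varpi^3=2$, so $d=6$ and $m=2+t$. Weil's three fields, called $M_2$, $M_3$, $M_4$ in
\cite{kv}, contain the square roots of
$$
(1+\varpi)(1+\varpi^2)(1+\varpi^3),\qquad (1+\varpi)(1+\varpi^3),\qquad 1+\varpi^2
$$
respectively. The first two units lie in $U_F^1\setminus U_F^2$, and the third is $(1+\varpi+\varpi^2)^2$ times an element of
$U_F^5\setminus U_F^6$. So $t=5,5,1$ and $m=7,7,3$. For $M_4$ we get $h=1$ and $\e_2=1$. For $M_2$ and $M_3$ we may take $z=1$
when $x=5$, which gives $\e_2(5)=1$. These values agree with the table in \cite[\S 5.1.3]{kv}, where the signs $\e_2(-1)$ are also
listed.

\subsection{} By \cite[\S 3.1.2]{kv}, the $S_4$-field of $x^4-2x^3-4x^2+16x-13$ ramifies only at $2$ and $11$. It is $M_4$ at $2$
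and dihedral of order $8$ at $11$. For $\ell=11$ and $\phi=1$ our recipes give $N_{\phi}=8$, $\nu_{\phi}=1$ and
$\W_{11}=\{4,10\}$. This recovers the exceptional form of weight $4$ on $\Gamma_0(8)$ studied there.

\section{Twisting local representations.}\label{twist} Let $p\neq\ell$ and $\Gamma=G_{\Q_p}$. We recall some standard facts about
a finite extension $E/\Q_p$, cf. \cite[Chapters IV, VI, XI, XV]{lf} and \cite[\S 1.2]{duke}. The reciprocity map takes $G_E^u$
onto $U_E^{\lceil u\rceil}$. Under it, inclusion of Galois groups corresponds to the norm, and transfer to inclusion of fields.
For $E'/E$ finite, $G_E^u\cap G_{E'}=G_{E'}^{\psi_{E'/E}(u)}$, with $\psi_{E'/E}$ the Herbrand function. The conductor exponent of
a representation $r$ of $G_E$ is the integer
$$
c(r)=\codim r^{G_E^0}+\int_0^{\infty}\codim r^{G_E^u}\,du .
$$
If $r$ is ramified, its \emph{slope} $s(r)$ is the largest $u\ge0$ with $r(G_E^u)\neq1$. If $r$ is also irreducible, then
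$c(r)=(1+s(r))\dim r$, because the groups $G_E^u$ are normal. We call $r$ \emph{minimal} if no twist of $r$ has smaller conductor.

\begin{lem}\label{max} Let $r$ be an irreducible minimal representation of $\Gamma$ of dimension $2$. Then
$c(r\otimes\phi)=\max\{c(r),2c(\phi)\}$ for every character $\phi$.
\end{lem}

\begin{proof} Note that $r$ and its twists are ramified. For $u>s(r)$, the group $\Gamma^u$ acts on $r\otimes\phi$ through $\phi$.
So if $2c(\phi)>c(r)$, then $r\otimes\phi$ has the slope of $\phi$. Otherwise its slope is at most $s(r)$, and equality holds by
minimality.
\end{proof}

\begin{lem}\label{lower} Let $r$ be a representation of $\Gamma$ whose slope $s$ is a positive integer. If $\Gamma^s$ acts by
scalars, then some twist of $r$ is trivial on $\Gamma^s$.
\end{lem}

\begin{proof} As $U_p^s/U_p^{s+1}$ has order $p\neq\ell$, there is a character $\phi$ of $\Gamma$ of slope $s$. Let $r$ and $\phi$
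factor through a finite group $H=\Gal(E/\Q_p)$, and write $H^s=H_i$ in the lower numbering, with $i=\psi_{E/\Q_p}(s)$. Then $\phi$
and the scalar action of $r$ define two characters of $V=H_i/H_{i+1}$, both invariant under conjugation by $H$.

Let $\pi$ be a uniformizer of $E$. The map $\tau\mapsto\tau\pi/\pi-1$ embeds $V$ in the line $\m_E^i/\m_E^{i+1}$. It does not
depend on $\pi$ \cite[IV, \S 2]{lf}, and so it is $H$-equivariant. A Frobenius element $\Phi\in H$ acts on this line, in a
coordinate $y$, by $y\mapsto by^p$ with $b\neq0$. Hence $\Phi$ has at most $p$ fixed points on $V$. The kernel and cokernel of
$\Phi-1$ on $V$ have the same order, so $V$ has at most $p$ invariant characters. They must be the $p$ powers of $\phi$.
Therefore $r\otimes\phi^j$ is trivial on $\Gamma^s$ for some $j$.
\end{proof}

\section{Proof of Theorem \ref{t1}.}\label{main} We first show that $a_p$ and $\e_p$ are the conductor exponents and the
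determinant attached to a suitable local lift. Next we list the small weights among the twists of a lift by powers of $\chi$.
Both parts of the theorem then follow by twisting the representation given in the hypothesis.

\subsection{Local lifts at $p\neq\ell$.}\label{local}

\begin{prop}\label{plocal} Let $p\neq\ell$, and suppose that $\Pi_p$ has a lift. Then it has a lift $r_p$ with
$$
\det r_p|_{U_p}=\e_p\qquad\text{and}\qquad c(r_p\otimes\phi)=a_p(\phi|_{U_p})
$$
for all characters $\phi$ of $\Gamma$. In case (III), every minimal lift satisfies the second formula, and the determinants of the
minimal lifts restrict on $U_p$ to exactly the admissible characters.
\end{prop}

\begin{proof} In cases (I) and (II) take the lift \eqref{tri}. In case (I) its restriction to inertia is $\alpha\oplus1$. In case
(II) the group $D$ has no non-trivial normal $p$-subgroup, so inertia is tame and cyclic of order $\ell$, and acts unipotently.
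The formulas follow at once.

Now consider case (III). Let $r$ be a minimal lift, and put $s=s(r)$. Since $\Gal(L/M)$ is cyclic of order prime to $\ell$, and
$r|_{G_F}$ is irreducible, we have
$$
r|_{G_F}=\Ind_{G_M}^{G_F}\beta,\qquad r|_{G_M}=\beta\oplus\beta^{\sigma}
$$
for a character $\beta$. The quotient $\gamma=\beta/\beta^{\sigma}$ cuts out $L/M$. So it has slope $g$, and
\begin{equation}\label{gamma}
\gamma(y)=\beta(y/\sigma y)\qquad(y\in M^{\times}).
\end{equation}
Let $e_F$ be the ramification index of $F/\Q_p$, which is odd. As $F/\Q_p$ is tame, $\Gamma^u=G_F^{e_Fu}$ for $u>0$. For $w>t$
the group $G_F^w$ lies in $G_M$, and $\psi_{M/F}(w)=(d/e_F)w-t$. Consequently
\begin{equation}\label{herb}
G_M^v=G_F^{e_F(v+t)/d}=\Gamma^{(v+t)/d}\qquad\text{for } v>t .
\end{equation}

\noindent\emph{The conductor.} If $y\in U_M^i$ with $i\ge0$, then $y/\sigma y\in U_M^{i+t}$. By \eqref{gamma} with $i=g$, the
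character $\beta$ is therefore ramified, of slope
$$
n\ge g+t .
$$
Moreover $s=(n+t)/d$. For $n>t$ this follows from \eqref{herb}. For $n=t$, \eqref{herb} gives $s\le 2t/d$, and equality holds
because $\Gamma^{2t/d}$ acts non-trivially on $L$: it moves $M$ if $t>0$, and it is the inertia group if $t=0$.

Suppose that $n>g+t$. Then $\Gamma^s=G_M^n$, and this group acts by scalars, since $\gamma$ is trivial on it. We claim that
$e_Fs\in\Z$. If $M/F$ is unramified, then $e_Fs=n$. If $M/F$ is ramified, then $e_Fs=(n+t)/2$, and we must show that $i=n-t$ is
even. Assume that $i$ is odd, and let $\pi$ be a uniformizer of $M$. For $b\in\m_F^{(i-1)/2}$ the element $y=1+b\pi$ lies in
$U_M^i$, and
$$
y/\sigma y=1+b(\pi-\sigma\pi)/\sigma y .
$$
Here $\pi-\sigma\pi$ has valuation $t+1$, and $M$ and $F$ have the same residue field. So these quotients represent every class of
$U_M^n/U_M^{n+1}$. But $i>g$, so $\beta$ is trivial on all of them by \eqref{gamma}. This contradicts the definition of $n$, and
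proves the claim.

Since $2s=c(r)-2$ is also an integer and $e_F$ is odd, $s$ is a positive integer. By Lemma \ref{lower}, $r$ is not minimal. This
contradiction shows that $n=g+t$. Hence $c(r)=2+2s=m$, and Lemma \ref{max} gives the formula for $c(r\otimes\phi)$.
\smallskip

\noindent\emph{The determinant.} As $h=\lfloor s\rfloor+1>s$, the restriction of $\det r$ to $U_p$ is a character of
$A=U_p/U_p^h$. By Lemma \ref{max}, the minimal lifts are the $r\otimes\phi$ with $c(\phi)\le h$. Their determinants on $U_p$
therefore run through the products of $\det r$ with the squares of characters of $A$. These products are the characters that agree
with $\det r$ on the $2$-torsion of $A$. So it remains to prove \eqref{det} for $\e=\det r$.

Let $x\in U_p$ with $x^2\in U_p^h$, and put $v=dh-t$, an integer greater than $n$. By \eqref{herb} we have $G_M^v=G_F^{e_Fh}$, so
the norm maps $U_M^v$ onto $U_F^{e_Fh}$. Thus $x^2$ is the norm of some $y\in U_M^{n+1}$. Then $x/y$ has norm $1$, and Hilbert's
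Theorem 90 gives a $z$ as in \eqref{det}. For any such $z$ we have $\beta(x)=\gamma(z)$ by \eqref{gamma}.

Let $\omega$ be the quadratic character of $M/F$. The determinant of $\Ind\beta$ is $\omega\cdot\beta|_{F^{\times}}$. Since
$\det r(x)=\pm1$ and $[F:\Q_p]$ is odd,
$$
\det r(x)=\det r(N_{F/\Q_p}x)=\omega(x)\beta(x)=\omega(x)\gamma(z).
$$
In particular $\gamma(z)=\pm1$. The kernels of $\omega$ and $\gamma$ are the norm groups of $M/F$ and $L/M$, so this is
\eqref{det}.
\end{proof}

\subsection{The weight.}\label{weight} Let $\psi$ be a fundamental character of level $2$, so that $\psi^{\ell+1}=\chi$ on
$I_{\ell}$. We recall the part of \cite[Definition 4.3]{edi} that we need. For a $2$-dimensional representation $\rho$, the
restriction to $I_{\ell}$ is a twist by a power of $\chi$ of
$$
\chi^b\oplus1,\qquad \psi^{\ell b}\oplus\psi^b,\qquad\text{or}\qquad \begin{pmatrix}\chi^b&\ast\\0&1\end{pmatrix}
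$$
for some $b\in\Z$, according as $\rho|_{G_{\Q_{\ell}}}$ is tame and reducible, irreducible, or wildly ramified. The weight depends
only on this restriction. It lies between $2$ and $\ell+1$ precisely when the restriction has the displayed form with no twist and
with $1\le b\le\ell-1$, where $b\le\ell-2$ in the first case. The weight is then $b+1$, except that it is $\ell+1$ in the third
case when $b=1$ and the representation is tr\`es ramifi\'ee.

\begin{prop}\label{pweight} Let $\rho$ be a lift of $\Pi$, and let $W$ be the set of weights of the twists $\rho\otimes\chi^i$.
Let $\W'$ be $\W_{\ell}$, or $\W_{\ell}^{\mu}$ for a suitable sign $\mu$ if $\ell\neq5$ and $5$ divides the local degree at
$\ell$. Then
$$
W\cap[2,\ell-1]\subseteq\W'\subseteq W,
$$
with one exception to the second inclusion: if $\ell=3$ and $e=4$, then $\W'=\{2,4\}$ and we assert only that $2\in W$.
\end{prop}

\begin{proof} Suppose that $\ell\nmid e$. Put $\tau_b=\chi^b\oplus1$ in case (I), and $\tau_b=\psi^{\ell b}\oplus\psi^b$ in case
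(III). Then $\rho|_{I_{\ell}}$ is a twist of some $\tau_b$. The ratio of the two characters in $\tau_b$ is $\theta^b$, where
$\theta$ is $\chi$ or $\psi^{\ell-1}$ and has order $q$. This ratio has order $e$, so $b=jq/e$ with $j$ prime to $e$.

Now $\tau_{b'}$ is a twist of $\tau_b$ by a power of $\chi$ if and only if $b'\equiv\pm b \bmod q$. Necessity is seen from the
ratios. For sufficiency, note that $\tau_{b+q}$ is $\tau_b$ or $\tau_b\otimes\chi$, and that
$\tau_{-b}\cong\tau_b\otimes\chi^{-b}$.

So the numbers $b'+1$ with $0<b'<q$ that arise are the elements of $\W_{\ell}$ whose index is $\pm j$ modulo $e$. For $e\le4$ this
is all of $\W_{\ell}$, and for $e=5$ it is one of the sets $\W_{\ell}^{\pm}$. By the recipe, these numbers are the elements of
$W\cap[2,\ell+1]$, except that $b'=\ell$ must be omitted in case (III). That value occurs only if $e=q=\ell+1$, that is, if
$\ell=3$ and $e=4$.

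Suppose that $\ell\mid e$. Then exactly one twist of $\rho|_{I_{\ell}}$ has the third displayed form with $1\le b\le\ell-1$. It
cuts out the same field as $\Pi|_{I_{\ell}}$, and $\chi^b$ has order $e/\ell$. If $e=\ell$, then $b=\ell-1$ and the weight is
$\ell$. If $e=2\ell$, then $b=(\ell-1)/2$. The weight is then $(\ell+1)/2$, unless $\ell=3$ and $L$ is tr\`es ramifi\'e, when it
is $4$. This agrees with the definition of $\W_{\ell}$.
\end{proof}

\subsection{End of proof.} Part (b) uses the following result, due to Ribet, Carayol, Gross, Coleman--Voloch, Edixhoven and
Diamond; see \cite{rib}, \cite[Corollary 1.2]{dia} and \cite[Theorem 4.5]{edi}. We state it only in the case needed.

\begin{thm}\label{opt} Let $\ell$ be odd, and let $\rho\colon G_{\Q}\to\GL_2(\Fb)$ be irreducible, modular and ramified at $\ell$,
with non-dihedral projective image. Then $\rho$ comes from an eigenform whose type is the triple of Serre invariants of $\rho$.
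\end{thm}

Let $\rho$ be the lift of $\Pi$ given in (a), or the modular lift given in (b). It is irreducible, since its projective image
contains a four-group. For each $p\neq\ell$ take $r_p$ as in Proposition \ref{plocal}, and write
$\rho|_{G_{\Q_p}}\cong r_p\otimes\eta_p$. Almost all $\eta_p$ are unramified. Let $\eta$ be the character of $G_{\Q}$ that is
unramified at $\ell$ and agrees with $\eta_p$ on $U_p$ for all $p\neq\ell$, and put $\rho_0=\rho\otimes\eta^{-1}$. Then
$\rho_0|_{I_p}\cong r_p|_{I_p}$ for all $p\neq\ell$.

Let $\phi$ be a character unramified at $\ell$, and consider
$$
\rho_0\otimes\phi\chi^i .
$$
Its weight is that of $\rho\otimes\chi^i$. At $p\neq\ell$ its conductor exponent is $a_p(\phi_p)$, and its determinant on $U_p$ is
$\e_p\phi_p^2$. For $p\nmid S\ell$ we have $a_p(\phi_p)=2c(\phi_p)$ and $\e_p=1$. Hence all prime factors of its level divide $S$
if and only if $\phi$ is unramified outside $S\cdot\infty$, and then its level and character are $N_{\phi}$ and $\nu_{\phi}$.

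For (a), take $\phi=\eta$ and $i=0$. The assertion about $k$ is the first inclusion in Proposition \ref{pweight}.

For (b), only the components $\phi_p$ with $p\mid S$ matter, so we may assume that $\phi$ is unramified outside $S\cdot\infty$.
Let $k\in\W'$, with $\W'$ attached to $\rho$ by Proposition \ref{pweight}. Apart from the exception noted there, some
$\rho_0\otimes\phi\chi^i$ has Serre invariants $(N_{\phi},k,\nu_{\phi})$. This representation cuts out $K$ projectively. It is
modular, being a twist of $\rho$, and it is ramified at $\ell$, since $\W'\neq\emptyset$. Theorem \ref{opt} provides the
eigenform. In the exceptional case $\ell=3$, $e=k=4$, multiply the eigenform of weight $2$ by the Hasse invariant, which has
weight $2$ and $q$-expansion $1$. This proves Theorem \ref{t1}. \qed

\section{Additional remarks.}\label{rem}

\subsection{} We check that our local data are those of \cite{kv}. The sets $\W_{\ell}$ and $\W_{\ell}^{\pm}$ are the ones listed
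in \cite[\S\S 5.3, 5.5]{kv}. For $p\mid S$, a particular complex lift is chosen in \cite[\S 5.1]{kv}. By definition,
$n_p(\phi)$ is the conductor exponent of its twist by $\phi$, the number $n_p(\phi)-\delta_p(\phi)$ is the exponent after
reduction mod $\lambda$, and $\e_p$ is the reduced determinant on $U_p$.

In case (I) the formulas there are ours, with $\delta_p=0$. In case (II) one has there $\e_p=1$, and $(n_p,\delta_p)=(2c(\phi),0)$
for $\phi\neq1$. For $\phi=1$ this pair is $(1,0)$ or $(2,1)$, according as $D$ is cyclic or dihedral. So $n_p-\delta_p=a_p$.

In case (III) one has $\delta_p=0$, and the formulas there give $n_p(\phi)\ge n_p(1)$ for all $\phi$. The reduction of the chosen
lift is therefore minimal. By Proposition \ref{plocal}, $n_p=a_p$, and the character $\e_p$ of \cite{kv} is admissible. Theorem
\ref{t1} holds for every admissible choice, and so for that one.

\subsection{} Two values printed in \S 5.1.2 of the arXiv version of \cite{kv} need adjusting. The expression $2c_p(\phi_p)+1-t$
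should read $2c_p(\phi_p)-1-t$, since a highly ramified twist has exponent $2c(\phi)$. Also, for $p$ odd and $D$ dihedral of order
$8$, the value $\e_p(-1)=-1$ holds only when $p\equiv3\bmod 8$, by section \ref{tame}. Neither point affects the theorem, whose
data are defined by the lifts themselves.

\end{document}
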